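\documentclass[british]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\dgalg}{\mathsf{dgAlg}}
\newcommand{\und}{A\downarrow\dgalg}
\newcommand{\dund}{A\downarrow^{\mathbb{L}}\dgalg}
\newcommand{\bi}{A\text{-}A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{A direct comparison of algebra and module localisations}
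\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braun, Chuang and Lazarev proved that the derived localisation of a dg algebra
$A$ at a set $S$ of homology classes is also the Bousfield localisation of $A$
as a module over itself. We give a short elementary proof, valid for any dg
algebra over any commutative ring and for any $S$. Adjoining Kontsevich's
homotopy inverse to each element of $S$ produces the tensor algebra of a
bimodule built from the cones of these elements, and both universal properties
can be read off from that bimodule. We also recover homotopy coherence, the
description by a derived free product, and the comparison theorem for derived
Cohn localisation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $s$ is an element of a ring $A$, then $A[s^{-1}]$ solves two problems at
once. It is the universal $A$--algebra in which $s$ is a unit, and it is the
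universal $A$--module under $A$ on which $s$ acts bijectively. Both problems can
be posed for a differential graded (dg) algebra, with invertibility required
only in homology. They then belong to two quite different homotopy categories,
and it is no longer evident that they have a common solution. That they do is
the central result of Braun, Chuang and Lazarev.

\begin{theorem*}[{\cite[Theorem 4.26]{BCL}}]
Let $A$ be a dg algebra over a commutative ring and let $S\subset H(A)$ be any
set of homogeneous classes. The derived localisations of $A$ at $S$ as a dg
algebra and as an $A$--module both exist. An object $B$ of the derived under
category of $A$ is the localisation of $A$ as a dg algebra if and only if its
structure map is the localisation of $A$ as a module.
\end{theorem*}

The purpose of this paper is to prove the theorem by inspecting one explicit dg
algebra $L$. For each $s\in S$ we adjoin to $A$ four free generators, with
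\[
dt=0,\qquad dx=st-1,\qquad dy=ts-1,\qquad dz=xs-(-1)^{|s|}sy.
\]
Two features of these equations matter. First, they are affine linear in the new
generators. Second, the generators come in pairs $(t,x)$ and $(y,z)$, and modulo
what precedes it each pair spans a shifted copy of the cone of right
multiplication by $s$. Consequently a map from $L$ to an algebra in which $S$ is
inverted is a solution of a linear equation in an acyclic complex, which gives
the universal property among algebras. For the same reason $L/A$ is built from
cones of elements of $S$, which gives the universal property among modules.

The earlier arguments begin on the module side. In \cite{BCL} the module
localisation is made into an algebra by means of derived endomorphisms,
following Dwyer \cite{Dwyer}, and a second use of derived endomorphisms maps it
to other algebras. Uniqueness of these maps is then reduced to a calculation for
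free algebras, which uses Schofield's theorem on the vanishing of $\Tor_1$, a
resolution of modules over cell algebras and a study of left properness. Chuang
and Lazarev later treated arbitrary thick subcategories of perfect modules
\cite[Section 5]{CLrank}, again using Dwyer's algebra. Uniqueness can also be
deduced from their theorem that homological epimorphisms are homotopy
epimorphisms \cite{CLepi}, recently extended to monoidal $\infty$--categories by
Bambozzi \cite{Bambozzi}. For an $\infty$--categorical treatment of
localisations of ring spectra, see \cite{Nikolaus}. The present proof needs none
of these tools, and it does not assume that Bousfield localisations exist. Its
only input is the basic homotopical algebra recalled in
Section~\ref{sec:prereq}.

The construction itself is not new. The four equations are Kontsevich's, and
Drinfeld \cite[3.7]{Drinfeld} derives them by contracting a cone in his dg
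quotient. The filtration by word length is also taken from \cite{Drinfeld}. The
universal property of that quotient in the homotopy category of dg categories is
due to Tabuada \cite{Tabuada}, and a description of an endomorphism algebra in
the quotient as a tensor algebra appears in \cite[Section 5]{ChenChen}. The
closest work on the algebra side is \cite[Section 5]{CLone}, where separate left
and right inverses are adjoined and the universal property among algebras is
checked using an explicit cylinder. What we add is the observation that a single
bimodule accounts for both universal properties, so that the comparison can be
made directly, without passing through dg categories.

The proof is complete at Theorem~\ref{thm:main}. The last two sections recover
the accompanying results of \cite{BCL}, including the version for Cohn
localisation.

\subsection{Notation and conventions}
We fix a commutative ring $\kk$ and write $\otimes$ for $\otimes_\kk$. Complexes
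are homologically $\mathbb Z$--graded and the Koszul sign rule is in force. The
differential of a $\Hom$ complex is $\partial f=df-(-1)^{|f|}fd$. Algebras are
unital dg algebras, the zero algebra being allowed. An \emph{$A$--algebra} is an
algebra with a map from $A$, not necessarily central. Modules are left dg
modules unless stated otherwise, $D(A)$ is their derived category, and
$\Hom_{\bi}$ denotes the complex of bimodule maps.

\section{Prerequisites on dg algebras and modules}\label{sec:prereq}

We use the following standard facts, cf.~\cite[Theorem 4.1]{SS}. Algebras,
$A$--algebras and $A$--modules form model categories in which the weak
equivalences are the quasi-isomorphisms and the fibrations are the surjections.
Freely adjoining to an algebra generators whose differentials are cycles of that
algebra is a cofibration. A cofibrant algebra is cofibrant as a complex, and is
therefore \emph{flat}: tensoring with it over $\kk$ preserves
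quasi-isomorphisms.

\begin{convention}
The derived under category $\dund$ is by definition the homotopy category of
$A'$--algebras, for a cofibrant replacement $A'\to A$. Restriction along this
map is an equivalence $D(A)\to D(A')$ which does not alter homology. We may
therefore assume, and do assume from now on, that $A$ is cofibrant. We fix a set
$S\subset H(A)$ of homogeneous classes and choose a representing cycle for each
$s\in S$, denoted by the same letter.
\end{convention}

The definitions below are those of \cite{BCL}.

\begin{definition}
An $A$--algebra $C$ is \emph{$S$--inverting} if every $s\in S$ becomes
invertible in $H(C)$. A \emph{localisation of $A$ as a dg algebra} is an initial
object among the $S$--inverting objects of $\dund$.
\end{definition}

\begin{definition}
An $A$--module $N$ is \emph{$S$--local} if every $s\in S$ acts bijectively on
$H(N)$. An $A$--module $T$ is \emph{$S$--torsion} if $\RHom_A(T,N)$ is acyclic
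for all $S$--local $N$. A map of modules $X\to X'$ is a \emph{localisation of
$X$} if $X'$ is $S$--local and $\RHom_A(X',N)\to\RHom_A(X,N)$ is a
quasi-isomorphism for all $S$--local $N$. The latter condition says that the
cone of the map is $S$--torsion.
\end{definition}

Both classes of modules are closed under quasi-isomorphisms, shifts, cones and
direct sums. A module in both classes is acyclic, since its identity map
vanishes in $D(A)$. A module with an exhaustive filtration
$0=T_0\subset T_1\subset\cdots$ whose successive quotients are $S$--torsion is
itself $S$--torsion, by induction and the telescope sequence
$0\to\bigoplus T_n\to\bigoplus T_n\to\bigcup T_n\to0$.

Let $A/s$ be the cone of right multiplication by $s$. This is the cofibrant
module $Ae_0\oplus Ae_1$ with $|e_0|=0$, $de_0=0$ and $de_1=se_0$.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item Every module over an $S$--inverting $A$--algebra is $S$--local. An
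$A$--algebra which is $S$--local as a module is $S$--inverting.
\item A module $N$ is $S$--local if and only if $\Hom_A(A/s,N)$ is acyclic for
all $s\in S$.
\item The module $A/s\otimes W$ is $S$--torsion for any $s\in S$ and any complex
$W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) is clear. For the second, surjectivity of left
multiplication by $s$ gives a homology class $u$ with $su=1$. Then $s(us-1)=0$,
and injectivity gives $us=1$. Part (2) holds because $\Hom_A(A/s,N)$ is, up to
shift and signs, the cone of the action of $s$ on $N$. In (3) we may replace $W$
by a cofibrant complex, since $A/s$ is flat over $\kk$. Then $A/s\otimes W$ is a
cofibrant module, and
$\Hom_A(A/s\otimes W,N)\cong\Hom_\kk(W,\Hom_A(A/s,N))$ is acyclic for $S$--local
$N$ by (2).
\end{proof}

\section{Localisation of dg algebras}\label{sec:alg}

\subsection{The model and its bimodule}

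\begin{definition}
Let $L$ be obtained from $A$ by freely adjoining, for each $s\in S$, generators
$t_s,x_s,y_s,z_s$ of degrees $-|s|$, $1$, $1$, $|s|+2$, with
\begin{equation}\label{eq:model}
dt_s=0,\qquad dx_s=st_s-1,\qquad dy_s=t_ss-1,\qquad
dz_s=x_ss-(-1)^{|s|}sy_s.
\end{equation}
\end{definition}

We have $d^2z_s=(st_s-1)s-s(t_ss-1)=0$, and clearly $d^2$ vanishes on the other
generators, so $L$ is a dg algebra. Adjoining the generators in the order listed
shows that $A\to L$ is a cofibration. The class of $t_s$ is inverse to that of
$s$, so $L$ is $S$--inverting.

Let $Y\subset L$ be the free graded $A$--bimodule on the new generators. As a
graded algebra, $L$ is the tensor algebra $\bigoplus_{n\geq0}Y^{\otimes_An}$. By
\eqref{eq:model}, the restriction of $d$ to $Y$ has the form
\[
d|_Y=d_Y+c,\qquad d_Y\colon Y\to Y,\quad c\colon Y\to A,
\]
where $c$ is the bimodule map of degree $-1$ which records the constant terms.
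The equation $d^2=0$ says that $(Y,d_Y)$ is a dg bimodule and that $c$ is a
cycle in $\Hom_{\bi}(Y,A)$. From now on $Y$ carries the differential $d_Y$.

\begin{lemma}\label{lem:key}\mbox{}
\begin{enumerate}
\item If an $A$--bimodule $N$ is $S$--local as a left module, then
$\Hom_{\bi}(Y,N)$ is acyclic.
\item For every $A$--module $X$, the module $Y\otimes_AX$ is $S$--torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $t_s,x_s$ generate a dg subbimodule of $Y$, in which $d_Yt_s=0$ and
$d_Yx_s=st_s$. The quotient is generated by the $y_s,z_s$, and there
$d_Yy_s=0$ and $d_Yz_s=\pm sy_s$. Thus we have an exact sequence of dg bimodules
\[
0\to K'\otimes A\to Y\to K''\otimes A\to0,
\]
split as a sequence of graded bimodules, in which $K'$ and $K''$ are direct sums
of shifts of the modules $A/s$. It stays exact under $\Hom_{\bi}(-,N)$ and
$-\otimes_AX$. For $K=K'$ or $K''$, the complex
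$\Hom_{\bi}(K\otimes A,N)=\Hom_A(K,N)$ is acyclic by Lemma~\ref{lem:basic}(2),
and the module $(K\otimes A)\otimes_AX=K\otimes X$ is $S$--torsion by
Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{remark}
The generator $z_s$ is not needed to make $s$ invertible. Its role is to pair
with $y_s$, so that the two together form a second copy of $A/s$.
\end{remark}

\subsection{The universal property}

\begin{proposition}\label{prop:lift}
Let $p\colon C\to D$ be a surjection of $A$--algebras with $C$ $S$--inverting.
Then every map of $A$--algebras $L\to D$ lifts to $C$.
\end{proposition}

\begin{proof}
Write $c_C$ for the composite of $c$ with $A\to C$. A map of graded
$A$--algebras $L\to C$ is the same as an element $\psi\in\Hom_{\bi}(Y,C)$ of
degree $0$, and it commutes with the differentials precisely when
\[
\partial\psi=c_C.
\]
The given map $L\to D$ likewise corresponds to some $\phi$ with
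$\partial\phi=c_D$. Since $Y$ is free as a graded bimodule, we can choose $\psi$
with $p\psi=\phi$. The error $\partial\psi-c_C$ is then a cycle in
$\Hom_{\bi}(Y,\ker p)$. Now $\ker p$ is a $C$--module, hence $S$--local, so this
complex is acyclic by Lemma~\ref{lem:key}(1). The error is therefore
$\partial\chi$ for some $\chi\colon Y\to\ker p$ of degree $0$, and $\psi-\chi$
defines the required lift.
\end{proof}

\begin{corollary}\label{cor:alg}
The $A$--algebra $L$ is a localisation of $A$ as a dg algebra.
\end{corollary}

\begin{proof}
Let $C$ be $S$--inverting. As $L$ is cofibrant and $C$ is fibrant in $\und$,
morphisms $L\to C$ in $\dund$ are right homotopy classes of maps. Lifting along
$C\to0$ shows that there is a map. Lifting along a path object
$C^I\twoheadrightarrow C\times C$ in $\und$ shows that any two maps are
homotopic. Here $C^I$ is $S$--inverting because it is quasi-isomorphic to $C$.
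\end{proof}

\section{Localisation of modules}\label{sec:mod}

The other half of Lemma~\ref{lem:key} gives the universal property among
modules.

\begin{proposition}\label{prop:mod}
For every $A$--module $X$, the map $X\to L\otimes_AX$ is a localisation of $X$.
In particular, $A\to L$ is a localisation of $A$ as a module.
\end{proposition}

\begin{proof}
The target is an $L$--module, hence $S$--local. It is the union of the dg
submodules
\[
F_n=\bigoplus_{i\leq n}Y^{\otimes_Ai}\otimes_AX,
\]
and $F_0=X$. Since $c$ lowers word length, for $n\geq1$ we have an isomorphism
of dg modules
\[
F_n/F_{n-1}\cong Y\otimes_A\bigl(Y^{\otimes_A(n-1)}\otimes_AX\bigr).
\]
This is $S$--torsion by Lemma~\ref{lem:key}(2). Hence so is $(L\otimes_AX)/X$.
\end{proof}

\subsection{Comparison of the two localisations}

\begin{theorem}\label{thm:main}
The localisations of $A$ as a dg algebra and as a module both exist, and both
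are given by $A\to L$. For any $A$--algebra $B$ the following are equivalent:
\begin{enumerate}
\item $B$ is a localisation of $A$ as a dg algebra;
\item $A\to B$ is a localisation of $A$ as a module.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{cor:alg} together with
Proposition~\ref{prop:mod}. Either of (1) and (2) makes $B$ $S$--inverting, by
Lemma~\ref{lem:basic}(1), and so provides a map of $A$--algebras
$f\colon L\to B$. If $f$ is a quasi-isomorphism then both conditions hold,
because they hold for $L$. Under (1), $f$ is a morphism between initial objects,
hence a quasi-isomorphism. Under (2), the cones of $A\to L$ and $A\to B$ are
$S$--torsion, and therefore so is the cone of $f$. That cone is also $S$--local,
so it is acyclic.
\end{proof}

\section{Further properties of the localisation}

\subsection{Homotopy coherence}
The lifting property also controls higher homotopies,
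cf.~\cite[Theorem 3.18]{BCL}.

\begin{corollary}\label{cor:coherent}
The derived mapping space from $L$ to $C$ in $\und$ is contractible if $C$ is
$S$--inverting, and is empty otherwise.
\end{corollary}

\begin{proof}
Only $S$--inverting algebras receive a map from $L$. For such a $C$, let
$C_\bullet$ be a Reedy fibrant replacement of the constant simplicial
$A$--algebra $C$. The mapping space is the simplicial set of $A$--algebra maps
$L\to C_\bullet$ \cite[Section 5.4]{Hovey}. Extending a map from
$\partial\Delta^n$ to $\Delta^n$ amounts to lifting along the matching map
$C_n\to M_nC_\bullet$. This is a surjection with $S$--inverting source, so
Proposition~\ref{prop:lift} applies.
\end{proof}

\subsection{The category of local modules}

\begin{corollary}\label{cor:local}
Restriction identifies $D(L)$ with the full subcategory of $S$--local modules in
$D(A)$.
\end{corollary}

\begin{proof}
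By Proposition~\ref{prop:mod} for cofibrant $X$, the unit
$X\to L\otimes_A^{\mathbb L}X$ is a localisation. It is thus an isomorphism in
$D(A)$ exactly when $X$ is $S$--local, and in particular when $X$ is an
$L$--module. In that case the counit is left inverse to the unit, so it is an
isomorphism too.
\end{proof}

\subsection{Free algebras and the derived free product}
Let $R=\kk\langle S\rangle$ be the free graded algebra on $S$, with zero
differential, and let $G=\kk\langle S,S^{-1}\rangle$. The chosen cycles define a
map $R\to A$. The following statements are \cite[Lemma 3.9 and Theorem
3.10]{BCL}. There they precede the comparison theorem, whereas here they follow
from it.

\begin{proposition}
The algebra $G$ is the localisation of $R$ at $S$, and $L$ is the derived free
product $A\ast_R^{\mathbb L}G$.
\end{proposition}

\begin{proof}
Since $G$ is $S$--local, Theorem~\ref{thm:main} reduces the first claim to
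showing that $G/R$ is an $S$--torsion $R$--module. The reduced words in the free
group on $S$ form a basis of $G$. Each is uniquely a concatenation $pg$, where
$p$ has no inverse letters and $g$ is empty or begins with an inverse letter.
Let $G_n$ be spanned by the words for which $g$ has length at most $n$, so that
$G_0=R$. Left multiplication by $s\in S$ just lengthens $p$, unless $p$ is empty
and $g$ begins with $s^{-1}$, in which case it gives a shorter word. So $G_n$ is
an $R$--submodule. For $n\geq1$ the quotient $G_n/G_{n-1}$ is a direct sum, over
the reduced words $g=s^{-1}\cdots$ of length $n$, of shifts of $R/Rs$. Right
multiplication by $s$ is injective on $R$, so $R/Rs$ is quasi-isomorphic to the
cone $R/s$ and is $S$--torsion. This proves the first claim.

Let $L_R$ be the algebra \eqref{eq:model} formed over $R$. By the first claim,
$L_R$ is a cofibrant replacement of $G$ under $R$. Comparing generators gives
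$L=A\ast_RL_R$. In any model category, a pushout of cofibrant objects along a
cofibration is a homotopy pushout \cite[Proposition A.2.4.4]{HTT}, and the
second claim follows.
\end{proof}

\section{Derived Cohn localisation}

Now let $S$ be a set of morphisms between perfect objects of $D(A)$. A module
$N$ is $S$--local if $\RHom_A(-,N)$ inverts these morphisms, and an $A$--algebra
$C$ is $S$--inverting if $C\otimes_A^{\mathbb L}-$ inverts them. The remaining
definitions are unchanged. In this setting the comparison theorem is stated in
\cite[Theorem 4.38]{BCL}; see also \cite[Section 5]{CLrank}.

\begin{theorem}
For such a set $S$ there is a cofibrant $A$--algebra $L$ for which
Theorem~\ref{thm:main} and Corollaries~\ref{cor:coherent} and~\ref{cor:local}
hold.
\end{theorem}

\begin{proof}
A \emph{finite cell module} is one with a finite basis $e_1,\dots,e_r$ such that
$de_i\in\sum_{j<i}Ae_j$. The cone $Q$ of a morphism in $S$ is a summand, in
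$D(A)$, of a finite cell module. The cone of the complementary projector is a
finite cell module isomorphic to $Q\oplus\Sigma Q$. We thus obtain a set
$\mathcal P$ of finite cell modules such that $N$ is $S$--local if and only if
all $\Hom_A(P,N)$ are acyclic, and $C$ is $S$--inverting if and only if all
$C\otimes_AP$ are acyclic, or equivalently contractible over $C$.

Lemma~\ref{lem:basic} holds with the modules $P\in\mathcal P$ in place of the
$A/s$. Only (1) needs a new argument. Its first claim follows from
$\Hom_A(P,N)=\Hom_C(C\otimes_AP,N)$. For the second, if $C$ is $S$--local then so
is $C\otimes_AP$, which is a finite extension of shifts of $C$. Hence
$\End_C(C\otimes_AP)=\Hom_A(P,C\otimes_AP)$ is acyclic and $C\otimes_AP$ is
contractible.

Put $P^\vee=\Hom_A(P,A)$, a finite cell right module, and let
\[
Y=\Sigma\bigoplus_{P\in\mathcal P}P\otimes P^\vee.
\]
The evaluation maps $P\otimes P^\vee\to A$ define a cycle $c\in\Hom_{\bi}(Y,A)$
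of degree $-1$. Let $L$ be the tensor algebra of $Y$ over $A$, with
$d|_Y=d_Y+c$. As $Y$ is a sum of finite cell bimodules, it is free as a graded
bimodule and $A\to L$ is a cofibration. The cells of $P^\vee$ give
$P\otimes P^\vee$ a finite filtration, split over graded bimodules, whose
quotients are shifts of $P\otimes A$. So Lemma~\ref{lem:key} holds with the same
proof.

By adjunction and duality,
\[
\Hom_{\bi}(P\otimes P^\vee,L)\cong\Hom_A(P,L\otimes_AP)
\cong\End_L(L\otimes_AP),
\]
and the composite $P\otimes P^\vee\to A\to L$ corresponds to the identity. This
composite is a boundary, because the inclusion $\iota\colon Y\to L$ satisfies
$\partial\iota=c_L$. Thus every $L\otimes_AP$ is contractible and $L$ is
$S$--inverting. These are all the properties of $L$ and $Y$ that were used from
Proposition~\ref{prop:lift} to Corollary~\ref{cor:local}, so those proofs apply
unchanged.
\end{proof}

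\end{document}
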